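\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\dif}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Res}{\op{Res}}
\newcommand{\GL}{\op{GL}}
\newcommand{\pr}{\op{pr}}
\newcommand{\ove}{\overline}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

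\begin{document}

\title{Categories of equivariant $\dif$-modules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected linear algebraic group act with finitely many orbits on a variety in characteristic $p>0$, and assume that the orbits have attractive slices. We determine the category of finitely generated equivariant $\dif$-modules. It is the module category of a finite-dimensional algebra, which is dual to a coalgebra of logarithmic forms on the slices. Under a condition on the singularities, the arrows of the quiver are the incidences of orbits in codimension one, and the relations are the incidences in codimension two. This gives the category in every positive characteristic for all flag varieties and all Dynkin quivers, and in large characteristic for all spherical varieties with attractive slices.
\end{abstract}

\maketitle
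\tableofcontents

\section{Introduction}

When an algebraic group $G$ acts on a smooth variety $X$, the local cohomology modules supported in $G$-stable subsets are equivariant $\dif$-modules. One can therefore study them by first describing the category in which they live. Over $\CC$, and with finitely many orbits, this is the category of representations of a finite quiver with relations \cite{Vi,LW}. L\H{o}rincz and Walther pose the problem of finding the quiver \cite[Section 3.1]{LW}, and they solve it case by case for the irreducible spherical vector spaces. Other representations have been treated individually, for instance in \cite{LRW}. The general problem is difficult: for a Borel subgroup acting on the flag variety, the arrows are counted by leading coefficients of Kazhdan--Lusztig polynomials.

In characteristic $p>0$, local cohomology is a module over Grothendieck's sheaf of differential operators, and the same problem arises. The earlier results mostly concern simple objects and composition factors. Following work of Haastert \cite{Ha1}, B\"ogvad \cite{Bo} classified the simple Borel-equivariant modules on flag varieties. Lauritzen, Raben-Pedersen and Thomsen \cite{LRT} identified them with local cohomology modules, using a theorem of Blickle \cite{Bl}, and showed that dual Verma modules are multiplicity-free. On the other side of the Emerton--Kisin correspondence \cite{EK}, Cass \cite{Ca} found the simple equivariant perverse $\mathbb F_p$-sheaves on affine flag varieties, and studied extensions on the affine Grassmannian. The usual tools are missing here, since $\dif_X$ is not Noetherian and there is no holonomic duality.

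In this article we solve the problem in characteristic $p$ for every action whose orbits have \emph{attractive slices}, that is, transversal slices contracted by one-parameter subgroups of the stabilizers. This covers Borel and symmetric subgroups acting on flag varieties (the latter for $p\ne 2$), and the representation spaces of Dynkin quivers. For large $p$ it also covers nilpotent cones, the representations arising from $\mathbb Z$-graded Lie algebras, toroidal spherical varieties, and all the spaces of \cite{LW} once scalars are added to the group.

The action of $\Gm$ on the affine line already shows how the answer differs from the complex one. In both settings there are two simple modules, $k[t]$ and $\delta=k[t,t^{-1}]/k[t]$. Over $\CC$ each extends the other. In characteristic $p$ only the extension $k[t,t^{-1}]$ remains, and $\delta$ is injective. The remaining arrow corresponds to the form $dt/t$.

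In general, for orbits $O_x\subseteq\ove O_y$, let $U_{xy}$ be the part of the covering $G/G_y^0\to O_y$ that lies over the slice at $x$. Let $\Omega(U_{xy})$ be the span of its top-degree forms that are fixed by the Cartier operator. Our main result, Theorem \ref{thm:main}, says that residue maps
\[
\Omega(U_{xy})\longrightarrow\Omega(U_{xz})\otimes\Omega(U_{zy})
\]
make the sum of these spaces a finite-dimensional coalgebra, and that the finitely generated equivariant $\dif$-modules are the finite-dimensional modules over the dual algebra. No condition on $p$, on the singularities or on the component groups is needed. The local ancestor of this result is a theorem of Lyubeznik, Singh and Walther \cite[Corollary 2.10]{LSW}, by which the top local cohomology of a polynomial ring is injective among graded $F$-finite modules. For logarithmic forms and their residues over $\CC$, see \cite{BD}.

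The algebra can depend on the arithmetic of $p$; for binary cubics it depends on $p$ modulo $3$. It becomes combinatorial when the normalized coverings of the orbit closures are $F$-rational, or merely $F$-nilpotent, and $p$ is prime to the orders of the component groups (Theorem \ref{thm:quiver}). If moreover the stabilizers are connected and the orbit closures are unibranch, the description is the following.
\begin{itemize}
\item The vertices are the orbits.
\item There is one arrow $x\to y$ whenever $O_x$ has codimension one in $\ove O_y$.
\item The sum of all paths from $x$ to $y$ is zero whenever $O_x$ has codimension two in $\ove O_y$.
\end{itemize}
Similar quivers describe perverse sheaves on triangulated spaces \cite{Po}. We prove that this description holds in every positive characteristic for all flag varieties and all Dynkin quivers (Theorems \ref{thm:flag} and \ref{thm:dynkin}). For the full flag variety, the algebra is the incidence algebra of the Bruhat order.

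The article is organized as follows. Section \ref{sec:prelim} recalls what we need on $\dif$-modules and Cartier modules. Section \ref{sec:finite} proves the main theorem. Section \ref{sec:quiver} derives the quiver, together with a formula for local cohomology. Section \ref{sec:examples} treats the families above. In the last section we answer a question from \cite{LSW} over algebraically closed fields, and explain why a hypothesis on slices is needed.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties may be reducible, $F$ is the absolute Frobenius morphism, and $G$ is a smooth connected linear algebraic group.

\subsection{Equivariant $\dif$-modules}

For a smooth variety $Y$, let $\dif_Y$ be the full sheaf of differential operators. If $Y=\op{Spec}B$, its ring of sections is $D=\bigcup_e D_e$, where $D_e=\End_{B^{p^e}}(B)$. Our $\dif$-modules are quasi-coherent left modules, and tensoring with $\omega_Y$ turns them into right modules. Inverse images are those of $\calO$-modules. We use the following standard facts \cite{Gi,Ha1,Ha2}.

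\begin{itemize}
\item[(D1)] A $\dif_Y$-module $M$ is the same as a sequence of quasi-coherent sheaves $M=M_0,M_1,\dots$ with isomorphisms $F^*M_{e+1}\cong M_e$. This is compatible with inverse images. In particular, $\dif$-modules satisfy descent along smooth surjections.
\item[(D2)] For a closed embedding $i$ of smooth varieties, $i_+$ is an equivalence onto the modules supported on the image. On right modules its inverse takes the sections killed by the ideal. For $f$ \'etale, the $\calO$-module direct image $f_*$ is right adjoint to $f^*$ on $\dif$-modules. Both $i_+$ and $f_*$ commute with smooth base change.
\end{itemize}

Suppose that $G$ acts on $Y$ by $m\colon G\times Y\to Y$. A $\dif_Y$-module $M$ is \emph{equivariant} if there is a $\dif_{G\times Y}$-linear isomorphism $\tau\colon\calO_G\boxtimes M\to m^*M$ satisfying the cocycle condition. For $Z\subseteq Y$ closed and stable, $\op{Mod}^Z_G(\dif_Y)$ is the category of equivariant modules supported in $Z$, and $\op{mod}^Z_G(\dif_Y)$ is the subcategory of locally finitely generated ones. We omit $Z$ if $Z=Y$.

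\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] If $T$ is smooth and connected, every $\dif$-submodule of $\calO_T\boxtimes M$ has the form $\calO_T\boxtimes M'$.
\item[(b)] Equivariant $\dif$-modules form a full subcategory closed under subquotients.
\item[(c)] Let $f\colon Y'\to Y$ be smooth and $W\subseteq Y$ closed. If $M$ has no non-zero quotient supported in $W$, then $f^*M$ has none supported in $f^{-1}W$.
\item[(d)] For a smooth subgroup $H\subseteq G$, taking the fiber at the base point identifies $\op{Mod}_G(\dif_{G/H})$ with the category of representations of $H/H^0$.
\end{itemize}
\end{lemma}

\begin{proof}
For affine $T$, the $\dif(T)$-module $\calO(T)$ is simple with endomorphism ring $k$. So (a) follows from the density theorem and gluing.

If $M$ is equivariant and $M'\subseteq M$, then $\tau^{-1}(m^*M')=\calO_G\boxtimes M''$ by (a). Restriction to $1\in G$ gives $M''=M'$. Applying this also to graphs of morphisms proves (b).

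For \'etale $f$, part (c) follows by adjunction, because $f_*$ takes modules supported in $f^{-1}W$ to modules supported in $W$. For a projection $\mathbb A^n\times Y\to Y$ it follows from (a). Locally on $Y'$, a smooth map is a composition of these two kinds.

By (D1), an equivariant module on $G/H$ is a sequence of rational $H$-modules, each the Frobenius twist of the next. Their matrix coefficients are $p^e$-th powers for all $e$, so $H^0$ acts trivially. On representations of a finite group the twist is an equivalence. This proves (d).
\end{proof}

\subsection{Cartier modules and logarithmic forms}

A \emph{Cartier module} is a quasi-coherent sheaf $N$ with an additive endomorphism $C$ such that $C(f^pn)=fC(n)$. The basic example is $\omega_Y$ with its Cartier operator, for $Y$ smooth. Direct images of Cartier modules are Cartier modules, and we often omit them from the notation. We call $N$ \emph{negligible} if, on affine open sets, every finitely generated $\calO$-submodule is killed by a power of $C$.

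We recall the passage to $\dif$-modules \cite{Ly,BlB}. For $Y=\op{Spec}B$ smooth, put
\[
N^\flat=\varinjlim_e\Hom_B(F^e_*B,N),\qquad \calM(N)=N^\flat\otimes\omega_Y^{-1},
\]
with transition maps $\psi\mapsto C\circ\psi$. Precomposition makes $N^\flat$ a right $D$-module, and the construction glues. The rule $(C\psi)(f)=\psi(f^p)$, which lowers $e$ by one, defines a Cartier operator on $N^\flat$ compatible with $N\to N^\flat$. Every section of $N^\flat$ is carried into the image of $N$ by a power of this operator.

For a vector space $E$ with a $p^{-1}$-linear endomorphism $C$, write $E_\infty=\varinjlim(E\xrightarrow{C}E\xrightarrow{C}\cdots)$. Scalars act so that the map from the first term is linear.

\begin{lemma}\label{lem:cartier}
\leavevmode
\begin{itemize}
\item[(a)] The functor $\calM$ is exact, it kills negligible modules, and $\calM(\omega_Y)=\calO_Y$.
\item[(b)] We have $\calM f_*=f_*\calM$ for $f$ \'etale, and $\calM i_*=i_+\calM$ for a closed embedding $i$.
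\item[(c)] For $Y=\op{Spec}B$, the functor $h(M)=(\omega_Y\otimes M)\otimes_DB$ is exact on all $D$-modules, and $h(\calM(N))=N(Y)_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The $B$-module $F^e_*B$ is a progenerator whose formation commutes with \'etale base change, and $\omega_Y\to\Hom_B(F^e_*B,\omega_Y)$ is an isomorphism. This gives (a) and the first half of (b). The sections of $(i_*N)^\flat$ killed by the ideal of the subvariety form $N^\flat$, which gives the second half by (D2).

By Morita theory, $B$ is a projective $D_e$-module, and evaluation is an isomorphism $\Hom_B(F^e_*B,N)\otimes_{D_e}B\to N$. Taking the limit over $e$ proves (c).
\end{proof}

For a smooth equidimensional variety $U$, let $\omega(U)=\Gamma(U,\omega_U)$. Let $\Omega(U)\subseteq\omega(U)$ be the $k$-span of the forms fixed by $C$.

\begin{lemma}\label{lem:log}
The space $\Omega(U)$ is finite-dimensional and maps isomorphically onto $\omega(U)_\infty$.
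\end{lemma}

\begin{proof}
Choose a normal completion of $U$. If $\eta$ has a pole of order at most $m\geq1$ along a prime divisor, then $C\eta$ has a pole of order at most $1+(m-1)/p$. So a power of $C$ moves $\eta$ into the space of forms with at most simple poles, which is finite-dimensional and $C$-stable. That space is the direct sum of a part on which $C$ is nilpotent and a part on which it is bijective. The latter has a basis of fixed vectors.
\end{proof}

We write $\pr\colon\omega(U)\to\Omega(U)$ for the resulting projection. If $\Gm$ acts on $U$, then $C$ divides degrees by $p$, so $\pr$ kills all homogeneous forms of non-zero degree.

\section{The case of finitely many orbits}\label{sec:finite}

From now on $X$ is a smooth connected $G$-variety, and $Z\subseteq X$ is a closed stable subvariety with finitely many orbits. We fix one point in each orbit, and $x,y,z$ denote these points. The orbit $O_x$ has dimension $d_x$ and codimension $c_x$ in $X$. We write $x\leq y$ if $O_x\subseteq\ove O_y$.

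\subsection{Attractive slices}

The following notion is familiar from the study of intersection cohomology \cite{MS,Br}.

\begin{definition}
An \emph{attractive slice} at $x$ consists of a cocharacter $\lambda_x\colon\Gm\to G_x$ and a locally closed, $\lambda_x$-stable, smooth connected affine subvariety $S_x\subseteq X$ of dimension $c_x$ through $x$, such that
\begin{itemize}
\item[(i)] the action map $a\colon G\times S_x\to X$ is smooth, and
\item[(ii)] $\lim_{t\to0}\lambda_x(t)s=x$ for all $s\in Z\cap S_x$.
\end{itemize}
\end{definition}

In this situation $G_x$ is smooth and $S_x\cap O_x=\{x\}$. The open set $GS_x$ contains $O_y$ if and only if $y\geq x$. We choose the sign of all gradings so that $\calO(Z\cap S_x)$ lives in non-negative degrees.

\begin{lemma}\label{lem:slice}
If $G_x$ is smooth and has a cocharacter $\lambda$ with only positive weights on $T_xZ/T_xO_x$, then there is an attractive slice at $x$.
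\end{lemma}

\begin{proof}
Take a $\lambda$-stable affine neighborhood of $x$ \cite{Su}. Let $S$ be cut out in it by homogeneous functions vanishing at $x$ whose differentials give a basis of $T_x^*O_x$. Then $S$ is smooth at $x$ and $a$ is smooth at $(1,x)$. As $T_x(Z\cap S)$ has positive weights, every irreducible component of $Z\cap S$ through $x$ is contracted to $x$. The points of $S$ that must be removed lie in a closed stable subset not containing $x$. Invert an invariant function that vanishes on this subset but not at $x$.
\end{proof}

\emph{For the rest of this section and in Section \ref{sec:quiver}, we assume that every orbit in $Z$ has an attractive slice.}

Let $B=\calO(S_x)$, and let $\mm\subset B$ be the ideal of $x$. Let $\delta$ be the simple $D$-module supported at $x$. As a right module, it consists of the linear functionals on $B$ that vanish on a power of $\mm$. Evaluation gives $h(\delta)=k$.

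\begin{lemma}\label{lem:local}
Let $M$ be a $\Gm$-equivariant $\dif$-module on $S_x$, supported in $Z\cap S_x$. Then $\Hom_D(M,\delta)=h(M)^*$. If $M$ is finitely generated, then $h(M)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Put $q=p^e$. By (D1) we have $M=B\otimes_{B^q}M_e$, where $M_e$ is a graded $B^q$-module living in degrees divisible by $q$. Since $\omega\otimes_{D_e}B$ is the canonical module of $B^q$, the space $\omega\otimes_{D_e}M$ also lives in degrees divisible by $q$. Hence the limit $h(M)$ is concentrated in degree zero.

Let $N=\omega\otimes M$. By adjunction, a functional $\varphi$ on $h(M)$ is the same as a $D$-linear map
\begin{equation}\label{eq:adj}
N\to\Hom_k(B,k),\qquad n\mapsto\big(f\mapsto\varphi(n\otimes f)\big).
\end{equation}
An element $n$ of degree $d$ is killed by a homogeneous ideal $J$ with zero set $Z\cap S_x$. The ideal $\mm/J$ has finitely many homogeneous generators, each of them nilpotent or of positive degree. So $B/J$ has finite-dimensional graded pieces, and a high power of $\mm/J$ vanishes in degree $-d$. It follows that $n\otimes\mm^r=0$ for large $r$, so \eqref{eq:adj} takes values in $\delta$. It also follows that $n\otimes B$ is finite-dimensional. These spaces span $h(M)$ as $n$ runs through homogeneous generators of $N$.
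\end{proof}

\subsection{Injective modules}

Let $\wt O_x=G/G_x^0$, and let $A_x\cong G_x/G_x^0$ be the Galois group of the covering $\pi\colon\wt O_x\to O_x$. Factor the inclusion of $O_x$ into $i\colon O_x\to GS_x$ and $j\colon GS_x\to X$. Define the equivariant $\dif_X$-module
\[
I_x=j_*i_+\pi_*\calO_{\wt O_x}=\calM(\omega_{\wt O_x}).
\]
For $M\in\op{Mod}_G^Z(\dif_X)$, put
\[
V_x(M)=h(M|_{S_x}),\qquad V(M)=\bigoplus_xV_x(M).
\]
Finally, let $U_{xy}=S_x\times_X\wt O_y$. The base change of $\wt O_y$ along $a$ is $G\times U_{xy}$. So $U_{xy}$ is smooth of pure dimension $d_y-d_x$ if $x\leq y$, and it is empty otherwise. It carries an action of $\Gm$ through $\lambda_x$.

\begin{proposition}\label{prop:inj}
Let $M\in\op{Mod}_G^Z(\dif_X)$.
\begin{itemize}
\item[(a)] The functors $V_x$ are exact, and $V(M)=0$ only if $M=0$.
\item[(b)] If $M$ is locally finitely generated, then $V(M)$ is finite-dimensional.
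\item[(c)] We have $V_x(I_y)=\Omega(U_{xy})$.
\item[(d)] There is a natural isomorphism $\Hom_{\dif_X}(M,I_x)\cong V_x(M)^*$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $S=S_x$. Equivariance gives $a^*M\cong\calO_G\boxtimes M|_S$. Since $a$ is smooth, restriction to $S$ is exact on equivariant modules and preserves finite generation. So $V_x$ is exact by Lemma \ref{lem:cartier}, and (b) follows from Lemma \ref{lem:local}. If $M\neq0$, choose $O_x$ open in the closure of its support. Then $M|_S$ is a non-zero sum of copies of $\delta$, so $V_x(M)\neq0$. This proves (a).

Base change along $a$ gives $I_y|_S=\calM(\omega_{U_{xy}})$. Lemmas \ref{lem:cartier} and \ref{lem:log} now give (c).

For (d), consider the map $M|_S\to\delta\otimes V_x(M)$ given on right modules by $n\mapsto(f\mapsto n\otimes f)$. It becomes an isomorphism after applying $h$. Its cokernel is a sum of copies of $\delta$ killed by $h$, so it is zero. Its kernel $K$ has $h(K)=0$, so by Lemma \ref{lem:local} it has no non-zero quotient supported at $x$.

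Thus the submodule $\calO_G\boxtimes K$ of $a^*M$ has two properties: the quotient by it is supported in $a^{-1}(O_x)$, and it has no non-zero quotient supported there. At most one submodule has both properties, because any such submodule maps to zero in the quotient by any other. Both properties are preserved by smooth inverse images, by Lemma \ref{lem:basic}(c). Hence the two inverse images of $\calO_G\boxtimes K$ on $(G\times S)\times_X(G\times S)$ agree, and the submodule descends to $GS$.

It follows that $M|_{GS}$ has a largest quotient supported in $O_x$, and that this quotient restricts to $\delta\otimes V_x(M)$ on $S$. It has the form $i_+E$, where $E$ is an equivariant module on $O_x$ with fiber $V_x(M)$. By adjunction and Lemma \ref{lem:basic}(d),
\[
\Hom(M,I_x)=\Hom(E,\pi_*\calO_{\wt O_x})=V_x(M)^*.
\]
The last map is evaluation at the base point of $\wt O_x$.
\end{proof}

\subsection{The algebra of the category}

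We first define the residue maps. For $x\leq z\leq y$, consider
\[
\Gamma=\{(g,s)\in G\times S_z : gs\in S_x\},\qquad q(g,s)=gs,\quad r(g,s)=s.
\]
Both $q\colon\Gamma\to S_x$ and $r\colon\Gamma\to S_z$ are base changes of action maps, so they are smooth. The fiber $r^{-1}(z)$ is a principal $G_z^0$-bundle over $U_{xz}$. Translation by $g$ identifies $\Gamma\times_{S_x}U_{xy}$ with $\Gamma\times_{S_z}U_{zy}$.

Let $\Gamma'\subseteq\Gamma$ be a smooth affine locally closed subvariety on which $q$ is \'etale and $r$ is smooth, and put $T=\Gamma'\cap r^{-1}(z)$. As $T$ is smooth and affine, the completion of $\Gamma'$ along $T$ retracts onto $T$. A retraction, together with $r$, identifies it with the completion of $T\times S_z$ along $T\times\{z\}$. We call $\Gamma'$ with such a retraction a \emph{chart}. The maps $T\to U_{xz}$ are \'etale, and they cover $U_{xz}$. Indeed, the fiber of $q$ through a point of $r^{-1}(z)$ lies in $r^{-1}(z)$, so we obtain a chart through that point by cutting $\Gamma$ with functions that restrict to local coordinates on this fiber.

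On a chart, a form $\eta\in\omega(U_{xy})$ has an expansion
\[
\eta=\sum_{d\gg-\infty}\eta_d,\qquad \eta_d\in\omega(T)\otimes\omega(U_{zy})_d,
\]
where degrees refer to $\lambda_z$. We put
\[
\Res_T\eta=(1\otimes\pr)(\eta_0)\in\omega(T)\otimes\Omega(U_{zy}).
\]

The following is our main result.

\begin{theorem}\label{thm:main}
Assume that $Z$ has finitely many orbits, each with an attractive slice. Put $I=\bigoplus_xI_x$ and $R=\End_{\dif_X}(I)$.
\begin{itemize}
\item[(a)] An object of $\op{Mod}_G^Z(\dif_X)$ is locally finitely generated if and only if it has finite length. The module $I$ is an injective cogenerator of finite length.
\item[(b)] The functor $V$ is an equivalence from $\op{mod}_G^Z(\dif_X)$ to the category of finite-dimensional right $R$-modules.
\item[(c)] We have $\Hom(I_y,I_x)=\Omega(U_{xy})^*$. The transpose of composition is the unique map
\[
\Delta\colon\Omega(U_{xy})\to\Omega(U_{xz})\otimes\Omega(U_{zy})
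\]
such that $\Delta\eta$ pulls back to $\Res_T\eta$ for every chart.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:inj}(a), the length of $M$ is at most $\dim V(M)$. So $I$ and all locally finitely generated modules have finite length. Conversely, a simple equivariant module is a simple $\dif_X$-module by Lemma \ref{lem:basic}(b). Its restriction to an affine open set is simple or zero, hence cyclic. The functor $\Hom(-,I)=V(-)^*$ is exact and faithful, so $I$ is an injective cogenerator. This proves (a). It follows that $\Hom(-,I)$ is an anti-equivalence onto finite-dimensional left $R$-modules, which is (b). The first claim of (c) is Proposition \ref{prop:inj}(c),(d).

Let $\Delta$ be the transpose of composition. By naturality,
\[
(1\otimes\varphi)(\Delta\eta)=V_x(\varphi)(\eta)\qquad\text{for }\varphi\in\Hom(I_y,I_z)=\Omega(U_{zy})^*.
\]
We must show that this form pulls back to $(1\otimes\varphi)(\Res_T\eta)$. By linearity we may assume that $C\eta=\eta$, and that $\varphi$ takes values in $\mathbb F_p$ on fixed forms. Then $\varphi(C\xi)^p=\varphi(\xi)$ for all $\xi\in\Omega(U_{zy})$.

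We work with right modules. The restriction of $I_z$ to $S_z$ is a sum of copies of $\delta$ indexed by the finite set $U_{zz}$. By the proof of Proposition \ref{prop:inj}, the component of $\varphi|_{S_z}$ at the base point is given by \eqref{eq:adj}. Since $\varphi$ is equivariant, translation identifies $q^*(\varphi|_{S_x})$ with $r^*(\varphi|_{S_z})$. The base point corresponds to the copy of $T$ in $\Gamma'\times_{S_x}U_{xz}$. So the component of $q^*\varphi(\eta)$ along $T$ is the functional
\[
\psi\colon\calO(S_z)\to\omega(T),\qquad\psi(f)=(1\otimes(\varphi\circ\pr))(f\eta).
\]
Our assumptions give $C(\psi(f^p))=\psi(f)$, which says that $\psi$ is fixed by the Cartier operator. As the charts cover $U_{xz}$, the section $\varphi(\eta)$ of $(\omega_{U_{xz}})^\flat$ on $S_x$ is fixed. It is therefore a fixed form on $U_{xz}$, and this form is $V_x(\varphi)(\eta)$. Its pull-back to $T$ is $\psi(1)=(1\otimes\varphi)(\Res_T\eta)$. Uniqueness holds because the charts cover $U_{xz}$.
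\end{proof}

The algebra $R$ is graded, with $\Hom(I_y,I_x)$ in degree $d_y-d_x$. Its part of degree zero is $R^0=\prod_x\End(I_x)\cong\prod_xk[A_x]$. This gives at once:

\begin{corollary}
The simple objects $L(x,\sigma)$ of $\op{mod}^Z_G(\dif_X)$ are indexed by an orbit and a simple $k[A_x]$-module. In this category, $\Ext^1(L(x,\sigma),L(y,\sigma'))=0$ unless $x\leq y$. If $p$ divides no $|A_x|$, then the global dimension is at most $\dim Z$.\qed
\end{corollary}

\section{The quiver of the category}\label{sec:quiver}

\subsection{Branches and $F$-nilpotence}

Let $Y_y$ be the normalization of $\ove O_y$ in $\wt O_y$. It is a $G$-variety finite over $X$. A \emph{branch} from $x$ to $y$ is a point of $Y_y$ over $x$, and its \emph{codimension} is $d_y-d_x$. Write $E(x,y)$ for the finite set of these branches.

A branch $\beta$ is fixed by $G_x^0$. It therefore defines a map $\wt O_x\to Y_y$, which is an \'etale Galois covering of an orbit, with group the stabilizer of $\beta$ in $A_x$. By normality this map extends to a finite map $Y_x\to Y_y$. In this way $E(x,y)$ is the set of $G$-maps $Y_x\to Y_y$ over $X$. So branches can be composed, and $E(x,x)=A_x$.

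Put $Y_{xy}=S_x\times_XY_y$, and let $\mm$ be the ideal of $x$. The following is a graded version of the notion in \cite{ST}.

\begin{definition}
The action on $Z$ is \emph{$F$-nilpotent} if, for all $x<y$ and all $j$, Frobenius acts nilpotently on the degree zero part of $H^j_\mm(\calO(Y_{xy}))$.
\end{definition}

This holds if all $Y_y$ are $F$-rational. Indeed, $G\times Y_{xy}\to Y_y$ is smooth, so $Y_{xy}$ is then $F$-rational \cite{Ve}. Its components are positively graded of positive dimension, hence Cohen--Macaulay with negative $a$-invariant \cite{FW}.

\begin{theorem}\label{thm:quiver}
Assume that the action is $F$-nilpotent and that $p$ divides no $|A_x|$. Then $\op{mod}^Z_G(\dif_X)$ is equivalent to the category of the following data:
\begin{itemize}
\item a finite-dimensional representation $V_x$ of $A_x$ for each $x$;
\item a linear map $v_\beta\colon V_x\to V_y$ for each $\beta\in E(x,y)$ of codimension one, with $v_{b\beta a}=b\,v_\beta\,a$ for $a\in A_x$ and $b\in A_y$.
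\end{itemize}
These are subject to one relation for each $\gamma\in E(x,y)$ of codimension two:
\begin{equation}\label{eq:rel}
\sum_{x<z<y}\frac1{|A_z|}\sum_{\substack{\beta\in E(x,z),\ \beta'\in E(z,y)\\ \beta'\beta=\gamma}}v_{\beta'}v_\beta=0.
\end{equation}
\end{theorem}

If the stabilizers are connected and the orbit closures are unibranch, then $E(x,y)$ is a single point for $x\leq y$. We then obtain the quiver of the introduction, which we call the \emph{orbit quiver} $\widehat Q(Z)$.

The idea of the proof is that a Grothendieck--Cousin complex, as used in \cite{Ke,LRT}, gives the beginning of an injective resolution of each simple module.

\subsection{The Cousin complex}

For a variety $Y$, let $K_Y$ be its residual complex \cite[Chapter VI]{RD}. It represents the dualizing complex, and its term in degree $-n$ is the sum of the injective hulls of the residue fields at the points of dimension $n$. For $Y$ smooth of dimension $n$, it is a flasque resolution of $\omega_Y[n]$. Finite maps induce trace morphisms of these complexes. They are functorial, and for \'etale maps they induce the usual trace of forms. The trace of $F$ makes $K_Y$ a complex of Cartier modules.

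If $W\subseteq Y$ is closed with ideal $J$, then $K_W$ is the subcomplex of $K_Y$ killed by $J$. A section killed by $J^{[p^e]}$ is sent into $K_W$ by $C^e$. Hence
\begin{equation}\label{eq:negl}
\Gamma_WK_Y/K_W\ \text{ is a complex of negligible modules.}
\end{equation}

For a $G$-variety $Y$ finite over $Z$, put
\[
\calH^i(Y)=\calM\big(H^{i-\dim X}(K_Y)\big)=\varinjlim_e\mathcal Ext^i_{\calO_X}(F^{e*}\calO_Y,\calO_X).
\]
The second equality is duality for finite maps. For $Y\subseteq X$ this is the local cohomology module $\calH^i_Y(\calO_X)$. The last expression commutes with smooth base change. So $\calH^i(Y)$ is equivariant, and its restriction to $S_x$ is the corresponding module for $S_x\times_XY$.

\begin{lemma}\label{lem:simple}
If the action is $F$-nilpotent, then $\calH^i(Y_y)=0$ for $i\neq c_y$. The submodule $L_y=\calH^{c_y}(Y_y)$ of $I_y$ has $V_y(L_y)=V_y(I_y)$, and $V_x(L_y)=0$ for $x\neq y$.
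\end{lemma}

\begin{proof}
By Lemma \ref{lem:cartier} we have $V_x(\calH^i(Y_y))=H^{i-c_x}(K_{Y_{xy}})_\infty$, and only degree zero contributes to this limit. By graded local duality, $H^{i-c_x}(K_{Y_{xy}})_0$ is dual to $H^{c_x-i}_\mm(\calO(Y_{xy}))_0$, with $C$ dual to Frobenius. So the limit vanishes for $x<y$. For $x\not\leq y$ the variety $Y_{xy}$ is empty, and $Y_{yy}=U_{yy}$ is finite and reduced. Now apply Proposition \ref{prop:inj}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
Let $Y_y^c$ be the union of the orbits of codimension $c$ in $Y_y$, and put $J_y^c=\calM(\omega_{Y_y^c})$. Thus $J^0_y=I_y$. Filter $K_{Y_y}$ by supports in the closed sets $\bigcup_{c'\geq c}Y_y^{c'}$, push forward to $X$, and apply $\calM$. By \eqref{eq:negl}, we get a first quadrant spectral sequence
\[
E_1^{c,j}=\calM(R^j\nu_*\omega_{Y_y^c})\ \Longrightarrow\ \calH^{c_y+c+j}(Y_y),
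\]
where $\nu$ denotes the maps to $X$. The term $E_2^{0,0}$ is $L_y$, and $E_2^{1,0}$ embeds into $\calH^{c_y+1}(Y_y)=0$. So the bottom row gives an exact sequence
\begin{equation}\label{eq:cousin}
0\to L_y\to I_y\xrightarrow{\ d\ }J^1_y\xrightarrow{\ d\ }J^2_y.
\end{equation}

A branch $\beta\in E(x,y)$ of codimension $c$ gives a pull-back of forms $\beta^*\colon J^c_y\to I_x$. For $c=1$, put $\rho_\beta=\beta^*d\colon I_y\to I_x$. We compute the second differential in these terms.

Let $\beta'\in E(z,y)$ have codimension one. Its trace $K_{Y_z}\to K_{Y_y}$ respects supports, so it induces maps $\beta'_*\colon J^c_z\to J_y^{c+1}$ that commute with $d$. These are traces of forms along \'etale coverings of orbits. Counting sheets gives
\[
\op{id}_{J^1_y}=\sum_z\frac1{|A_z|}\sum_{\beta'\in E(z,y)}\beta'_*\beta'^*,
\qquad
\gamma^*\beta'_*=\sum_{\beta'\beta=\gamma}\beta^*\quad\text{on }J_z^1.
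\]
Here $z$ runs over the points with $d_z=d_y-1$, and $\gamma$ has codimension two. Together these give
\begin{equation}\label{eq:second}
\gamma^*d=\sum_z\frac1{|A_z|}\sum_{\beta'\beta=\gamma}\rho_\beta\,\beta'^*\qquad\text{on }J^1_y.
\end{equation}

Let $P^c$ be the vector space with basis all branches of codimension $c$. The map $a\mapsto a^*$ identifies $P^0$ with $R^0$, which is semi-simple by hypothesis. Each $P^c$ is an $R^0$-bimodule by $a^*\cdot\beta\cdot b^*=b\beta a$, and $\beta\mapsto\rho_\beta$ is a map of bimodules. Galois descent for forms gives $\bigoplus_yJ^c_y=\Hom_{R^0}(P^c,I)$. Hence $\Hom(\bigoplus_yJ_y^c,I)=R\otimes_{R^0}P^c$, with $\beta^*$ corresponding to $1\otimes\beta$.

Now sum \eqref{eq:cousin} over $y$ and apply the exact functor $\Hom(-,I)$. By Lemma \ref{lem:simple} we obtain an exact sequence
\[
R\otimes_{R^0}P^2\to R\otimes_{R^0}P^1\to R\to R^0\to0.
\]
The second map sends $1\otimes\beta$ to $\rho_\beta$, and the first is given by \eqref{eq:second}.

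Let $R'$ be the tensor algebra of $P^1$ over $R^0$, modulo the elements $\sum_z|A_z|^{-1}\sum_{\beta'\beta=\gamma}\beta\otimes\beta'$. By its definition it fits into an exact sequence of the same form. The graded homomorphism $R'\to R$ with $\beta\mapsto\rho_\beta$ is compatible with the two sequences, and it is bijective in degree zero. By induction it is bijective in every degree. Right $R'$-modules are exactly the data in the statement, so Theorem \ref{thm:main}(b) completes the proof.
\end{proof}

\subsection{Local cohomology}

The following extends the formula of \cite{AGZ} for subspace arrangements to our setting.

\begin{corollary}\label{cor:loc}
Assume that the action is $F$-nilpotent, with connected stabilizers and unibranch orbit closures.
\begin{itemize}
\item[(a)] The module $\calH^i_{\ove O_y}(\calO_X)$ is the simple module $L_y$ for $i=c_y$, and it is zero otherwise.
\item[(b)] Let $W\subseteq Z$ be closed and stable, and let $x\in W$. The multiplicity of $L_x$ in $\calH^i_W(\calO_X)$ is $\dim\wt H_{c_x-i-1}(W_{>x};k)$, where $W_{>x}$ is the order complex of $\{y\in W:y>x\}$.
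\end{itemize}
\end{corollary}

\begin{proof}
The normalization $Y_y\to\ove O_y$ is bijective, so Frobenius is nilpotent on $\calO_{Y_y}/\calO_{\ove O_y}$. Hence $\calH^i(Y_y)=\calH^i(\ove O_y)$. Lemma \ref{lem:simple} gives (a), since $\dim V(L_y)=1$.

For each scheme point of $W$, the orbit closures in $W$ that contain it have a least element. So $\Gamma_WK_X$ has a resolution whose $r$-th term is the sum of the $\Gamma_{\ove O_{y_0}}K_X$ over all chains $y_0<\dots<y_r$ in $W$. This gives a spectral sequence
\[
E_1^{-r,i}=\bigoplus_{y_0<\dots<y_r}\calH^i(\ove O_{y_0})\ \Longrightarrow\ \calH^{i-r}(W).
\]
After applying $V_x$, only the terms with $y_0=x$ and $i=c_x$ remain. They form the augmented chain complex of $W_{>x}$, with the $(r-1)$-simplices in column $-r$.
\end{proof}

\section{Flag varieties, Dynkin quivers and spherical varieties}\label{sec:examples}

\subsection{Flag varieties}

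Let $H$ be a connected reductive group, $B$ a Borel subgroup, and $P\supseteq B$ a reduced parabolic subgroup.

\begin{theorem}\label{thm:flag}
For every $p$, the category $\op{mod}_B(\dif_{H/P})$ is equivalent to $\op{rep}\widehat Q(H/P)$. For $P=B$, it is equivalent to the category of functors from the Weyl group, with its Bruhat order, to finite-dimensional vector spaces.
\end{theorem}

\begin{proof}
The stabilizers in $B$ are smooth and connected. At a torus-fixed point, the weights of the normal space to the orbit are negative roots. So Lemma \ref{lem:slice} applies with a regular antidominant cocharacter. Schubert varieties are normal and $F$-rational \cite{LRT}, and Theorem \ref{thm:quiver} gives the first claim.

For $P=B$, every Bruhat interval of length two is a square. By \cite[Lemma 10.4]{BGG}, we can change the signs of arrows so that the relations \eqref{eq:rel} say that all squares commute. Bruhat intervals are shellable \cite{BW}, so any two maximal chains in an interval are connected by moves across squares. Hence all paths with the same endpoints are equal.
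\end{proof}

The dual Verma module $I_w$ corresponds to the functor with value $k$ on the interval $[1,w]$, with identity maps there, and value zero elsewhere. So it is injective, and its submodules correspond to the upward closed subsets of $[1,w]$. Counting composition factors recovers the multiplicity formula of \cite{LRT}.

\subsection{Dynkin quivers}

Let $X$ be the space of representations of a quiver of type $A$, $D$ or $E$, with any orientation and any dimension vector. Let $G$ be the product of general linear groups that acts by change of basis.

\begin{theorem}\label{thm:dynkin}
For every $p$, the category $\op{mod}_G(\dif_X)$ is equivalent to $\op{rep}\widehat Q(X)$, and Corollary \ref{cor:loc} applies.
\end{theorem}

\begin{proof}
The stabilizer $G_x$ is the group of units of $\End(x)$, so it is smooth and connected. The normal space to $O_x$ is $\Ext^1(x,x)$. Order the indecomposable representations $N_1,N_2,\dots$ so that $\Hom(N_j,N_i)=0$ for $i<j$ and $\Ext^1(N_i,N_j)=0$ for $i\leq j$. For $x=\bigoplus N_i^{m_i}$, let $\lambda_x(t)$ act on $N_i^{m_i}$ by $t^{-i}$. Then $\Ext^1(x,x)$ has positive weights, $\End(x)$ has non-positive weights, and the centralizer of $\lambda_x$ in $G_x$ is $\prod\GL_{m_i}$. In particular, attractive slices exist. The orbit closures are unibranch by a theorem of Zwara \cite{Zw}. It remains to prove that the action is $F$-nilpotent.

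We use Reineke's resolution \cite{Re}. Fix $y$. Let $P\subseteq G$ and $E\subseteq X$ be the parabolic subgroup and the subspace given by the non-positive weights of $\lambda_y$. Then $G_y\subseteq P$, and $Py$ is open in $E$. So
\[
\pi\colon W=G\times_PE\to\ove O_y
\]
is projective and an isomorphism over $O_y$, and $\pi_*\calO_W=\calO_{Y_y}$. For $x<y$, put $W_x=\pi^{-1}(S_x)$ and $\Phi=\pi^{-1}(x)$. As $G\times W_x\to W$ is smooth, $W_x$ is smooth and $\Phi$ is nowhere dense in it. Let $\Gm$ act on $W_x$ through $\lambda=\lambda_x$. All fixed points lie in $\Phi$.

\medskip
{\bf Step 1:} \emph{every component $\Phi'$ of the fixed locus has $H^j(\Phi',\calO)=0$ for $j>0$.}
\medskip

Let $L$ be the centralizer of $\lambda$ in $G$, a product of general linear groups. The orbit $Lx$ is open in $X^\lambda$, and $L_x=\prod\GL_{m_i}$. The fixed locus in $G/P$ is a disjoint union of flag varieties $LgP/P\cong L/P'$. The part of $\Phi$ in one of them is
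\[
\Phi'=\{lP' : l^{-1}x\in E'\},\qquad E'=(gE)^\lambda.
\]
The variety $\{l\in L:l^{-1}x\in E'\}$ is a principal $P'$-bundle over $\Phi'$. It is also a principal $L_x$-bundle over the open subset $Lx\cap E'$ of the vector space $E'$. Both groups are rational, and their bundles are Zariski locally trivial. So $\Phi'$, if non-empty, is smooth, projective, irreducible and stably rational. The claim follows because $H^j(-,\calO)$ is a birational invariant of smooth projective varieties \cite{CR}.

\medskip
{\bf Step 2:} \emph{$H^j_\Phi(W_x,\calO)_0=0$ for all $j$, and $H^j(W_x,\calO)_0=0$ for $j>0$.}
\medskip

This is the weight argument of \cite{Te}. Since $W_x$ is projective over $S_x$, it is the union of its attracting cells, and $\Phi$ is the union of its repelling cells. The cells are affine bundles over the fixed components. In each of the two families they are the successive differences of a filtration by closed subsets \cite{BB1,BB2}.

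Let $\Sigma$ be a cell of codimension $c$, with normal bundle $N$. The only non-zero local cohomology sheaf along $\Sigma$ is $\calH^c_\Sigma(\calO)$. It has an exhaustive filtration with quotients $(\op{Sym}^nN^*)^*\otimes\det N$.

If $\Sigma$ is repelling, then $c>0$, the functions on $\Sigma$ have non-positive degrees, and $N$ is generated in negative degrees. So $H^*_\Sigma(\calO)$ lives in negative degrees, which proves the first claim. If $\Sigma$ is attracting and $c>0$, then $H^*_\Sigma(\calO)$ lives in positive degrees in the same way. If $\Sigma$ is attracting and $c=0$, then $H^j(\Sigma,\calO)_0=H^j(\Phi',\calO)$ for its fixed component $\Phi'$. Step 1 gives the second claim.

\medskip
{\bf Step 3:} \emph{Frobenius is nilpotent on $\mathcal N=R^j\pi_*\calO_W$ for $j>0$.}
\medskip

The images $\mathcal N_e$ of the maps $F^{e*}\mathcal N\to\mathcal N$ are equivariant coherent subsheaves. Their supports decrease, so they are eventually constant. Suppose that the limit is non-empty, and choose an orbit $O_x$ open in it. Then $x<y$. For large $e$, the restriction of $\mathcal N_e$ to $S_x$ is a finite-dimensional, graded, Frobenius-stable submodule of $H^j(W_x,\calO)$. By Step 2 it vanishes in degree zero. Frobenius multiplies degrees by $p$, so it is nilpotent on this submodule. Then $\mathcal N_{e'}$ vanishes at $x$ for large $e'$, a contradiction.

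\medskip
Finally, consider the spectral sequence $H^i_\mm(H^j(W_x,\calO))\Rightarrow H^{i+j}_\Phi(W_x,\calO)$ in degree zero. The abutment vanishes by Step 2, and Frobenius is nilpotent on the rows $j>0$ by Step 3. So it is nilpotent on the row $j=0$, which is $H^i_\mm(\calO(Y_{xy}))_0$.
\end{proof}

\begin{example}
Type $A_2$ is the space of $m\times n$ matrices. The category is semi-simple for $m\neq n$. For $m=n$, the quiver has $n+1$ vertices and a single arrow, from rank $n-1$ to rank $n$. Over $\CC$ it is a doubled chain through all the vertices \cite[Section 5.1]{LW}.
\end{example}

\subsection{Spherical varieties}

Complex data $(G,X,Z)$ can be defined over a finitely generated subring $\Lambda\subset\CC$. We say that a statement holds \emph{in large characteristic} if it holds for the geometric fibers over the closed points of a dense open subset of $\op{Spec}\Lambda$.

\begin{theorem}\label{thm:sph}
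Let $G$ be a complex connected reductive group, and let $Z\subseteq X$ be a spherical variety with attractive slices. In large characteristic, $\op{mod}^Z_G(\dif_X)$ is given by Theorem \ref{thm:quiver}, with the branches of the complex variety $Z$.
\end{theorem}

\begin{proof}
The orbits, the slices, the normal varieties $Y_y$ and the branches all spread out after localizing $\Lambda$. We may also invert the numbers $|A_x|$. Each complex $Y_y$ is spherical, so it has rational singularities \cite{Ti}. By Hara's theorem \cite{Har}, it is $F$-rational in large characteristic.
\end{proof}

Attractive slices exist over $\CC$ in the following cases.

If $Z$ is toroidal, the local structure theorem \cite{Ti} shows that each orbit meets an open set which is the product of an affine space and a toric variety for a subtorus of $G$. The $G$-orbits meet the toric variety in its torus orbits. A cocharacter in the relative interior of the corresponding cone satisfies Lemma \ref{lem:slice}.

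Let $\mathfrak h=\bigoplus_{i\in\mathbb Z}\mathfrak h_i$ be a graded reductive Lie algebra, and let $G=H_0\times\Gm$ act on $\mathfrak h_1$. Complete $x$ to a graded $\mathfrak{sl}_2$-triple with semi-simple element $s$. The weights of $s$ on the normal space are non-positive, so the cocharacter $(t^{-s},t^2)$ satisfies Lemma \ref{lem:slice}. The same argument applies to nilpotent cones. Thus Theorem \ref{thm:main} applies to all these spaces in large characteristic, whether or not they are spherical.

With scalars included, this covers the irreducible spherical vector spaces of \cite[Section 5]{LW}, except those of $\op{G}_2$ and $\op{Spin}_9$. For these two, the origin and the open orbit are clear. For the highest weight orbit, combine a regular antidominant cocharacter with scalars. The one remaining orbit is a divisor in the case of $\op{Spin}_9$. It contains the sum of two vectors of weights $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$, and we combine the first coordinate cocharacter with scalars.

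\begin{example}
Over $\CC$, the space $\op{Sp}_4\otimes\GL_4$ is the only one in \cite{LW} of infinite representation type. Its orbits have connected stabilizers and codimensions $16,9,5,4,1,0$, and the closures of codimensions $4$ and $0$ are normal. So in large characteristic the quiver consists of two disjoint arrows and two isolated vertices.
\end{example}

\subsection{Other cases}

Let $p\neq2$, let $\theta$ be an involution of a connected reductive group $H$, and let $G=(H^\theta)^0$ act on the flag variety. A Borel subgroup $B$ contains a $\theta$-stable maximal torus. Its stabilizer is open in $(B\cap\theta B)^\theta$, so it is smooth. The normal space to its orbit is spanned by root vectors for roots $\alpha$ with both $\alpha$ and $\theta\alpha$ negative. If $\mu$ is regular and antidominant, then $\mu+\theta\mu$ satisfies Lemma \ref{lem:slice}. Hence Theorem \ref{thm:main} applies.

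Our last example shows that the algebra is not always combinatorial.

\begin{example}
Let $p>3$, and let $G=\GL_2$ act on binary cubic forms in $u,v$. The orbits are those of $0$, $u^3$, $u^2v$ and $u^3+v^3$, and diagonal cocharacters give attractive slices. Take $x=u^3$, $y=u^3+v^3$ and $S_x=\{u^3+auv^2+bv^3\}$. Then $U_{xy}$ consists of the pairs of independent linear forms $\ell_i=\alpha_iu+\beta_iv$ with $\ell_1^3+\ell_2^3\in S_x$. This means that
\[
\alpha_1^3+\alpha_2^3=1,\qquad(\beta_1,\beta_2)=t(-\alpha_2^2,\alpha_1^2),\quad t\neq0.
\]
So $U_{xy}=E^\circ\times\Gm$, where $E^\circ$ is the Fermat cubic minus three points, and $\Omega(U_{xy})=\Omega(E^\circ)\wedge dt/t$. The residues at the three points contribute two dimensions. The regular differential contributes one more exactly when the curve is ordinary. Therefore
\[
\dim\Hom(I_y,I_x)=\begin{cases}3&\text{if }p\equiv1\pmod 3,\\ 2&\text{if }p\equiv2\pmod 3.\end{cases}
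\]
\end{example}

\section{Concluding remarks}

\subsection{Graded $F$-modules}

Let $B$ be a standard graded polynomial ring in $n$ variables. Lyubeznik, Singh and Walther ask whether $\delta=H^n_\mm(B)$ is injective among all graded $F$-modules, without a finiteness condition \cite[Remark 2.11]{LSW}. Over an algebraically closed field the answer is yes.

Indeed, a graded $F$-module $M$ is a $\Gm$-equivariant $\dif$-module by (D1). Moreover, $N=\omega\otimes M$ is a Cartier module with $N^\flat=N$, so $C$ acts bijectively on $h(M)=N_\infty$. The map \eqref{eq:adj} commutes with $C$ exactly when $\varphi$ does. By Lemma \ref{lem:local}, the $F$-module maps $M\to\delta$ are therefore the maps $h(M)\to k$ of modules over the skew Laurent ring $k[C^{\pm1}]$. This ring is a principal ideal domain on both sides. The module $k$ is divisible, because $k$ is algebraically closed, so it is injective. Since $h$ is exact, $\delta$ is injective.

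\subsection{The role of slices}

The hypothesis of Theorem \ref{thm:main} cannot be dropped. Let $G=\op{SL}_2$ act on $\op{Spec}k[u,v]$, with two orbits. The classes of $(uv)^{-p^e}$, for $e\geq0$, are linearly independent invariants in $\delta=H^2_\mm(k[u,v])$. Let $M$ be the quotient of $D$ by the left ideal generated by the augmentation ideal of the distribution algebra of $G$. Conjugation defines an action of $G$ on $M$, and distributions act through it by left multiplication. So $M$ is equivariant, as in \cite[Lemma 2.1]{LW}. It is cyclic, but $\Hom(M,\delta)=\delta^G$ is infinite-dimensional. Hence $M$ has infinite length. In characteristic $p$, having finitely many orbits does not by itself force finite length.

\end{document}
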